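# The radial spanning tree: scaling limit and infinite branches

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the planar radial spanning tree of Baccelli and Bordenave converges, together with its infinite branches, to the Brownian web in the coordinates (angle, 1/radius). This settles a conjecture of Fontes, Valencia and Valle. The number of infinite branches crossing the sphere of radius $r$ is almost surely asymptotic to a constant times $\sqrt r$ in the plane. It has order $r\log r$ in dimension 3 and order $r^{d-2}$ in dimension $d\ge4$. A fixed direction has exactly one infinite branch in dimension 3 and infinitely many in dimension $d\ge4$. In the plane, no direction has three.

## 1. Introduction

Let $N$ be a Poisson process of intensity $\lambda$ in $\mathbb R^d$, $d\ge2$. Write $B_r$ for the open ball $B(0,r)$ and $\hat x=x/|x|$. For $x\ne0$, let $A(x)$ be the point of $(N\cup\{0\})\cap B_{|x|}$ nearest to $x$. The *radial spanning tree* (RST) has the edges $[x,A(x)]$, $x\in N$.

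The *path* of $x$ is $x,A(x),A(A(x)),\dots,0$. A *branch* is an infinite sequence of vertices $0=x_0,x_1,\dots$ with $A(x_{k+1})=x_k$. Its *direction* is $\lim\hat x_k$. Let $\chi_r$ be the number of edges with $|A(x)|<r\le|x|$ that lie on a branch. Finding the growth of $\chi_r$ is the "highways and byways" problem for the RST.

### Previous results

- Every branch has a direction, and every direction has a branch. This is due to Baccelli and Bordenave [BB] for $d=2$ and to Garcia-Sanchez [G2] for all $d$.
- For $d=2$, Baccelli, Coupier and Tran [BCT] proved that a fixed direction has a unique branch and that $E\chi_r=o(r)$. The best previous bound is $\chi_r=o(r^{3/4+\varepsilon})$, obtained by Coupier, Saha, Sarkar and Tran [CSST] with a method of Coupier [C].
- The directed spanning forest (DSF) is the translation-invariant local limit of the RST. It converges to the Brownian web for $d=2$ [CSST], and it is a tree exactly when $d\le3$ (see [G1]).
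- Radial Brownian web limits were obtained for models with independent steps in [CV] and [FVV]; see also [CMT]. Fontes, Valencia and Valle [FVV] conjectured the same limit for the RST.
- The absence of three branches with a common direction is known for the hyperbolic RST [CFT]. To my knowledge it was open for the Euclidean RST; see the discussion in [G2].

### Results

Let $d=2$ and $\sigma>0$. Given a path or a branch, choose arguments $\theta(x)$ for its nonzero vertices so that consecutive ones differ by less than $\pi$. Map each such vertex to the space-time point
$$(y,t)=\big(\sqrt n\,\theta(x)/\sigma,\ n/|x|\big).$$
Interpolate linearly, and keep the path constant after its last nonzero vertex. A branch becomes a path starting at time $0$.

We use the path space of [FINR] and the space $\mathcal H$ of its compact subsets. Let $\Gamma_n$ be the closure of the set of all these paths, for all choices of arguments. Let $\Gamma_n^\infty$ be the closure of those coming from branches. Let $\mathcal W^+$ and $\mathcal W^0$ be the paths of the standard Brownian web starting at times $t\ge0$ and at time $0$, respectively.

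**Theorem 1.** Let $d=2$. There is $\sigma\in(0,\infty)$ such that $(\Gamma_n,\Gamma_n^\infty)$ converges in distribution to $(\mathcal W^+,\mathcal W^0)$ in $\mathcal H\times\mathcal H$.

To compare with [FVV], measure angles from the negative vertical axis and rescale the plane by $(x_1/\sqrt n,x_2/n)$. The vertex with coordinates $(y,t)$ then lies at $(\sigma y/t,-1/t)+o(1)$, locally uniformly in $t>0$. This is the map defining their Brownian bridge web. So Theorem 1 gives the conjectured limit and extends it to infinite radius.

**Theorem 2.** Let
$$g(r)=\sqrt r\ \ (d=2),\qquad g(r)=r\log r\ \ (d=3),\qquad g(r)=r^{d-2}\ \ (d\ge4).$$
There are constants $0<c<C<\infty$ such that $cg(r)\le E\chi_r\le Cg(r)$ for $r\geq2$, and almost surely $cg(r)\le\chi_r\le Cg(r)$ for all large $r$. If $d=2$, then
$$\chi_r/\sqrt r\longrightarrow 2\sqrt\pi/\sigma\qquad\text{almost surely and in }L^1 .$$

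**Theorem 3.** Fix a unit vector $u$. Almost surely, the number of branches with direction $u$ is one if $d=3$ and infinite if $d\ge4$.

**Theorem 4.** If $d=2$, then almost surely no direction has three branches.

I do not identify a limiting constant in Theorem 2 for $d\ge3$.

### Method

The renewal constructions of [BB, CSST, G1, G2] follow a path edge by edge and control the empty region it leaves ahead of itself. We condition instead on all Poisson points outside a ball. Whatever these points are, the path regenerates on entering the ball with probability bounded below (Section 2). This gives exact isotropic Markov chains on the sphere, and coalescence estimates of the right order (Section 3).

Several later steps adapt known ideas: Lyapunov functions for drainage networks (see [G1]), the pairing argument of Bramson and Griffeath [BG], the use of density bounds to identify the web [NRS], and the "thick trace" route to Theorem 4 [CFT].

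**Conventions.** Put $m=d-1$. The RST commutes with dilations, so we take $\lambda|B_{1/2}|=3$. Constants $c,C$ depend only on $d$ and on parameters that have been fixed. Radii are called *levels*, and are assumed large where needed. An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(r^{-q})$ for every $q$. Let $\mathcal F_r=\sigma(N\setminus B_r)$.

## 2. One path

A *stopping set* is a compact set $Q(N)$ such that $Q(N')=Q(N)$ whenever $N'$ agrees with $N$ on $Q(N)$. We use the strong Markov property: given $Q$ and $N\cap Q$, the process $N\setminus Q$ is Poisson on the complement of $Q$ [LPY, Appendix A].

The *ball of $x$* is the closed ball with centre $x$ and radius $|x-A(x)|$. The *lens of $x$* is the closure of its intersection with $B_{|x|}$. For $|x|\ge r$, let $X_r(x)$ be the first point of the path of $x$ in $B_r$, with $X_0(x)=0$. Let $S_r(x)$ be the union of the balls of the points preceding $X_r(x)$.

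Call $x\notin B_r$ *open at level $r$* if $|x-A(x)|\ge|x|-r$. This event is $\mathcal F_r$-measurable. If $x$ is not open, then $A(x)$ is $\mathcal F_r$-measurable and lies outside $B_r$. So the first open point $Z_r(x)$ of the path is $\mathcal F_r$-measurable. It precedes $X_r(x)$, and $Z_s(Z_r(x))=Z_s(x)$ for $s\le r$. Let $U_r$ be the set of points of $N$ that are open at level $r$.

Say that the path of $x$ is *shallow at $r$* if $S_r(x)\cap\overline B_{r-1}=\emptyset$.

**Lemma 2.1.** If $r\ge10$ and $x\notin B_r$ is $\mathcal F_r$-measurable, then $P(\text{shallow at }r\mid\mathcal F_r)\ge1-e^{-3}$.

*Proof.* Given $\mathcal F_r$, let $x=y_0,y_1,\dots,0$ be the path that $x$ would have if $N\cap B_r$ were empty. Grow a ball around $y_0$ until it reaches $y_1$, then one around $y_1$ until it reaches $y_2$, and so on. The unions form an $\mathcal F_r$-measurable increasing family of sets. The true path follows $y_0,y_1,\dots$ until this family first meets $N\cap B_r$. The point met is $X_r(x)$, and the current set is $S_r(x)$.

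When the family first touches $\overline B_{r-1}$, it contains an open ball of diameter 1 inside $B_r$, because the touching ball has its centre outside $B_r$. This small ball is $\mathcal F_r$-measurable. If it contains a point of $N$, the path is shallow. ∎

**Lemma 2.2.** Let $a\in\mathbb R^d$ and $t\ge1$. With probability at least $1-Ce^{-ct}$, for every $x\in B(a,t)$, every point $y\neq0$ of the path of $x$ with $|y|\ge|x|-t$ satisfies
$$|y-A(y)|\le t\qquad\text{and}\qquad|y-x|\le Ct^{d+1}.$$

*Proof.* Let $k=\lceil C_1t^d\rceil$. Consider sequences of $k$ Poisson points that start in $B(a,2t)$, have consecutive distances at most $t$, and have decreasing norms in $[|a|-2t,|a|+t]$. A sphere has area at most $Ct^m$ inside a ball of radius $2t$. In polar coordinates, the expected number of such sequences is therefore at most $(Ct^m\cdot3t)^k/k!$. This is at most $e^{-k}$ if $C_1$ is large.

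With probability at least $1-Ce^{-ct}$, every ball of radius $t/2$ centred in $B(a,(k+3)t)$ contains a Poisson point. If $|y|>t$, then $B(y,t)\cap B_{|y|}$ contains a ball of radius $t/2$. So $|y-A(y)|\le t$ throughout $B(a,(k+2)t)$. If there is also no sequence as above, the path enters $B_{|x|-t}$ or ends within $k$ edges. ∎

### Regeneration

For a unit vector $u$, let $E(r,u)$ be the event that $N\cap B_{r-1}\cap B(ru,4)$ is a single point lying in $B((r-2)u,1)$. Call this point the *seed*. Let $P_{r,u}$ be the law of $N\cap B_{r-1}$ given $E(r,u)$, with the path started at the seed. Note that $P(E(r,u))\ge c$.

Put $y=X_r(x)$ and $u=\hat y$. The path of $x$ *regenerates at level $r\geq 10$* if:

1. it is shallow at $r$;
2. $y$ is the only point of $N$ in $B(ru,4)\cap B_r\setminus B_{r-1}$;
3. $E(r,u)$ occurs.

In that case the seed is within distance 3 of $y$, and $B(y,3)\subset B(ru,4)$. So $A(y)$ is the seed.

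The first two conditions, and the value of $u$ when they hold, are $\mathcal F_{r-1}$-measurable. Hence, given $\mathcal F_{r-1}$ and regeneration at $r$, the rest of the path has law $P_{r,u}$.

Regeneration at $r$ is $\mathcal F_{r-4}$-measurable. Lemma 2.1 and the strong Markov property give
$$P(\text{regeneration at }r\mid\mathcal F_r)\ge p:=(1-e^{-3})\lambda|B_1|e^{-\lambda|B_4|}.\tag{2.1}$$

Start a path either under $P_{r,u}$ or from the deterministic point $ru$. The *trial levels* are $r-10,r-20,\dots$, as long as they are at least 10. Put $(r_0,u_0)=(r,u)$. Let $r_1>r_2>\cdots$ be the trial levels at which the path regenerates, and let $u_j=\hat X_{r_j}$. After the last one, set $r_{j+1}=0$ and $u_{j+1}=u_j$, and end the sequence.

Let $\mathcal G_j$ be generated by $r_j$ and $N\setminus B_{r_j-1}$, with $\mathcal G_0$ trivial. *Step $j$* is the part of the path from the seed at level $r_j$ (the starting point, if $j=0$) to $X_{r_{j+1}}$. Let $W_j-5$ be the largest distance from $r_ju_j$ to a point in the balls used in this step.

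The sequence $(r_j,u_j)$ is a Markov chain whose kernel commutes with orthogonal maps. We have $r_j-r_{j+1}\le W_j$, and each point $y\neq0$ of step $j$ satisfies $|\hat y-u_j|\le2W_j/r_j$. Moreover,
$$E[W_j^q\mid\mathcal G_j]\le C_q\ \text{ for all }q,\qquad E\big[r_j^2|u_{j+1}-u_j|^2\mid\mathcal G_j\big]\ge c\ \text{ if }r_j\ge20.\tag{2.2}$$
For the first bound, $r_j-r_{j+1}$ has a geometric tail by (2.1), and Lemma 2.2 applies because $P(E(r,u))\ge c$. For the second, the path regenerates at $r_j-10$ with probability at least $p$. On the other hand, a Poisson point $y$ with $r_j-11<|y|<r_j-10$ and $r_j|\hat y-u_j|\le\delta$ exists with probability at most $C\delta^m$. Take $\delta$ small.

For $x\in U_r$, let $V_r(x)=\operatorname{diam}S_\rho(x)$, where $\rho$ is the largest of the levels $r,r-10,\dots$ at which its path regenerates ($\rho=0$ if there is none). A deterministic $x$ is open with probability at most $Ce^{-c(|x|-r)}$. So the Mecke formula, (2.1) and Lemma 2.2 give, for $\ell\geq1$,
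$$E|U_r|\le Cr^m,\qquad E\#\{x\in U_r:V_r(x)>\ell\}\le C_qr^m\ell^{-q}.\tag{2.3}$$
Since $P(U_r\not\subset B_{2r+t})\le Ce^{-ct}$, every moment of $|U_r|$ grows at most polynomially in $r$.

### Fluctuations

Let $D_s(x)$ be the maximum of $|\hat y-\hat x|$ over the points $y\ne0$ of the path of $x$, up to and including $X_s(x)$. Put
$$\omega(s,r)=(1/s-1/r+1/s^2)^{1/2}.$$

**Lemma 2.3.** Let $10\le s\le r$ and $q\ge2$. If $x$ is deterministic and $|x|=r$, then $\|D_s(x)\|_q\le C_q\omega(s,r)$. If $x\in U_r$ is $\mathcal F_r$-measurable, then
$$P\big(D_s(x)>\alpha,\ V_r(x)\le r\alpha/4\mid\mathcal F_r\big)\le C_q(\omega(s,r)/\alpha)^q.\tag{2.4}$$

*Proof.* By isotropy,
$$E[u_{j+1}-u_j\mid\mathcal G_j]=-\tfrac12E\big[|u_{j+1}-u_j|^2\mid\mathcal G_j\big]u_j=O(r_j^{-2}).$$
Index the steps by their starting levels. Minkowski's inequality and (2.2) give
$$\Big\|\sum_{r_j\ge s}W_j^2/r_j^2\Big\|_{q/2}\le C_q\,\omega(s,r)^2.$$
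This controls the martingale part of $u_j$, by Burkholder's inequality, and the motion within steps. The total drift is $O(\omega^2)=O(\omega)$. This proves the first claim, and the same bound under $P_{r,u}$.

For (2.4), the path moves by at most $2V_r(x)/r\le\alpha/2$ in direction before its first regeneration. Apply the first claim afterwards. ∎

**Lemma 2.4.** For each $\varepsilon\in(0,1/10]$, the following event $\Omega_r$ holds w.o.p.

(a) Every $x\in\mathbb R^d\setminus B_r$ satisfies $|x-A(x)|\le\log^2|x|$ and $\operatorname{diam}S_{|x|-\log^3|x|}(x)\le|x|^\varepsilon$.

(b) For $x\in N$ and $r\le s\le|x|$, we have $D_s(x)\le s^\varepsilon\omega(s,|x|)$.

*Proof.* For (a), apply Lemma 2.2 at all lattice points. For (b), Lemma 2.3 and the Mecke formula show that w.o.p. $D_s(x)\le|x|^{\varepsilon/2}\omega(s,|x|)$ whenever $x\in N\setminus B_r$ and $|x|-s$ is an integer in $[0,2|x|/3]$. This gives (b) for $s\ge|x|/2$. For smaller $s$, sum this bound over successive halvings of the radius. ∎

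We take $\varepsilon=1/10$ unless stated otherwise. Almost surely $\Omega_r$ holds for large $r$. As in [HN], it follows that the tree is locally finite and that every branch has a direction. Also, if $|x_k|\to\infty$ and $\hat x_k\to u$, a subsequence of the paths of $x_k$ converges to a branch with direction $u$.

For a branch $\gamma$, let $Z_r(\gamma)$ be the common value of $Z_r(x)$ for all distant $x\in\gamma$. The part of $\gamma$ from infinity to $Z_r(\gamma)$ is determined by $\mathcal F_r$.

*Remark.* In [BCT, CSST], $\chi_r$ counts intersection points with the circle. This also picks up edges that graze the circle with both ends outside it. By (a), their ends lie in an annulus of width $O(r^{-1}\log^4r)$. In the plane there are almost surely $O(\log^5r)$ of them, so the asymptotics are the same.

## 3. Two paths

**Lemma 3.1.** Let $Q_1,Q_2$ be stopping sets. On the event $Q_1\cap Q_2=\emptyset$, the joint law of the two sets and their contents is the same whether they are built from one Poisson process or from two independent ones. In particular, this event has the same probability in both cases.

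*Proof.* Let $N'$ be an independent copy of $N$. Then $N''=(N\cap Q_1(N))\cup(N'\setminus Q_1(N))$ is Poisson, and $Q_1(N'')=Q_1(N)$. The set $Q_2(N'')$ avoids $Q_1(N)$ if and only if $Q_2(N')$ does. In that case $Q_2(N'')$ and $Q_2(N')$ coincide and have the same contents. ∎

Consider two paths started at the same level in independent environments. Now let $r_j$ be their *common* regeneration levels, $u_j$ and $v_j$ their directions there, and $W_j$ the larger of their two step sizes. The properties of Section 2 hold with $p^2$ in place of $p$. The kernel commutes with separate orthogonal maps of the two environments. Put
$$\varphi_j=|u_j-v_j|,\qquad z_j=r_j\varphi_j.$$
Call step $j$ *tame* if $W_j\le\sqrt{z_j}$. By (2.2), this fails with conditional probability at most $C_qz_j^{-q}$.

The *region examined* by a path down to level $s$ is the closed union of:

- its lenses before $X_s$;
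- the sets $B(\rho\hat X_\rho,4)\cap B_\rho$, for the trial levels $\rho\ge s$ at which it is shallow;
- under $P_{r,u}$, the initial set $B(ru,4)\cap B_{r-1}$.

This region is a stopping set. We claim that
$$\text{if the two examined regions meet, then }z_j\le2W_j\text{ for some }j\text{ with }r_j>s.\tag{3.1}$$
Indeed, divide space into the shells $r_{j+1}-1<|w|\le r_j-1$, extending the first outwards and the last inwards. The lenses of steps before $j$ avoid shell $j$ by shallowness, and those of later steps lie in $B_{r_{j+1}-1}$. So, within shell $j$, the two regions lie within distance $W_j$ of $r_ju_j$ and $r_jv_j$, respectively.

Write $\Delta f(y)=f''(y)+(m-1)f'(y)/y$ and $\|f\|_y=\max_{1\le k\le3}\sup_{[y/2,2y]}y^k|f^{(k)}|$.

**Lemma 3.2.** There are $\mathcal G_j$-measurable $a_j\in[c,C]$ such that, when $z_j\ge64$, every $f\in C^3(0,\infty)$ satisfies
$$E[f(\varphi_{j+1})1_{\rm tame}\mid\mathcal G_j]-f(\varphi_j)=\frac{a_j}{2r_j^2}\Delta f(\varphi_j)+O\big(\|f\|_{\varphi_j}(z_j^{-3}+r_j^{-2})\big)+O_q\big(|f(\varphi_j)|z_j^{-q}\big).$$

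*Proof.* Condition on $\mathcal G_j$ and drop the index. Let $\delta,\delta'$ be the increments of $u,v$, and put $a=r^2E(|\delta|^2+|\delta'|^2)/m$. By (2.2), $a\in[c,C]$. Let $\zeta=\varphi_{j+1}/\varphi-1$. Then $|\zeta|\le4W/z$ and
$$\varphi^2(2\zeta+\zeta^2)=2(u-v)\cdot(\delta-\delta')+|\delta-\delta'|^2.$$
Given their lengths, the tangential parts of $\delta,\delta'$ are independent and isotropic. Also $\delta\cdot u=-|\delta|^2/2$ and $(u-v)\cdot u=\varphi^2/2$, and similarly for $v$. So, up to errors $O(z^{-3}+r^{-2})$, the variable $2\zeta+\zeta^2$ has mean $ma/z^2$ and second moment $4a/z^2$.

With the same errors, $E\zeta^2=a/z^2$ and $E\zeta=(m-1)a/(2z^2)$. Restricting to tame steps changes these moments by $O(z^{-q})$ and ensures $|\zeta|\le1/2$. Taylor's formula concludes. ∎

Let $h(\ell)$ be $1$, $1/\log\ell$ or $\ell^{2-m}$ according as $m=1$, $m=2$ or $m\ge3$. The next result concerns two paths in the *same* environment.

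**Proposition 3.3.** There is $C_0$, depending only on $d$, with the following property. For each $M\ge1$ there are $c_M,\ell_M>0$ such that, if
$$\ell_M\le\ell\le M\sqrt r,\qquad 1/r'=1/r+C_0\ell^2/r^2,$$
and $x,x'\in U_r$ are $\mathcal F_r$-measurable, then
$$P\big(Z_{r'}(x)=Z_{r'}(x')\mid\mathcal F_r\big)\ge c_Mh(\ell)$$
on the event that $P(|X_r(x)-X_r(x')|\le\ell\mid\mathcal F_r)\ge1/2$.

*Proof.* We choose $K$ large depending on $M$, and then $\ell_M$ large.

*Merging from bounded distance.* Suppose the paths have been revealed up to points $w_1,w_2\in B_s\setminus B_{s-4}$ with $|w_1-w_2|\le K+2$, and that their earlier balls avoid $B_{s-4}$. Suppose also that the other points of $N$ in $B_{\max|w_i|}$ are conditionally Poisson on a set containing $B_{s-4}$.

With probability at least $c(K)$, exactly one of these other points lies in $B(w_1,3K)$, and it lies in $B((s-5)\hat w_1,1)$. Both paths then pass through it, and all their earlier balls avoid $\overline B_{s-2K}$. So their values of $Z_{s-2K}$ agree.

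*The start.* Given $\mathcal F_r$, with probability at least $1/2-2e^{-3}$ both paths are shallow at $r$ and their entrance directions satisfy $r|u-v|\le\ell+2\le2\ell$. If $r|u-v|\le K$, apply the preceding step. Otherwise both paths regenerate at $r$ with conditional probability at least $p^2$. The environment in $B_{r-1}$ is then Poisson conditioned on $E(r,u)\cap E(r,v)$.

*Approach of independent paths.* Work first under $P_{r,u}\otimes P_{r,v}$. Put
$$b=4\ell,\qquad T=C_1b^2,\qquad y_j=r\varphi_j,\qquad t_j=r^2(1/r_j-1/r),\qquad\kappa_j=(r/r_j)^2.$$
Take $C_0=48C_1$, so that level $r'$ corresponds to time $3T$. Until that time, $1\le\kappa_j\le C_M$. Define $G(y)=\int_y^bw^{1-m}\,dw$ and
$$F(y,t)=\int_y^bw^{1-m}\Big(2+w^{-1/2}-\frac wb\Big)dw+G(1)y^{-m}-\frac{4t}TG(y).$$
Then
$$\Delta F=\tfrac12y^{-m-1/2}+2mG(1)y^{-m-2}+y^{1-m}/b.\tag{3.2}$$

Suppose $K<y=y_j<b$ and $t_j<T$. In Lemma 3.2, the main term for $F(\cdot,t_j)$ is $a_j\kappa_j\Delta F/2$. Since $y^3\le C_Mr^2$, the errors are at most $C_M(y^{-m-1}+G(1)y^{-m-3})$. For large $K$, the first two terms of (3.2) absorb them.

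On a tame step, $t_{j+1}-t_j\le2\kappa_jW_j$ and $G(y_{j+1})\le Cby^{1-m}$. So the time increment costs at most $C\kappa_jby^{1-m}/T$ in expectation. The last term of (3.2) absorbs this if $C_1$ is large, independently of $M$.

Stop when $y_j\le K$, $y_j\ge b$ or $t_j\ge T$, and replace $F(y_j,t_j)$ by zero after a step that is not tame. We have shown that this gives a bounded submartingale. It starts from at least $G(b/2)\ge cb^{2-m}$. If all steps are tame, it stops with $t\le2T$, in one of three cases.

- If $y\le K$, then $y\ge K/2$ and $F\le4G(1)$.
- If $y\ge b$, then $y\le b+C_M\sqrt b$, so $F\le C_Mb^{3/2-m}$.
- Otherwise $t\ge T$, and $F\le G(1)y^{-m}-G(y)$. For $y>b/2$ this is at most $Cb^{1-m}$. For $y\le b/2$ it is nonpositive, because $G(1)\le y+G(y)$ and $G(y)\ge cy^{2-m}$.

Hence the chain stops with $y_j\le K$, after tame steps only, with probability at least $cb^{2-m}/G(1)\ge ch(\ell)$.

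*Return to one environment.* Split this event according to the final level $s$. Each part is determined by the contents of the two regions examined down to $s$, and by (3.1) it forces them to be disjoint. The conditioning event $E(r,u)\cap E(r,v)$ has the same probability in one environment as in two. So by Lemma 3.1 the same lower bound holds in a single environment.

At level $s$ we have $8<z_j\le K$, so the first step of the proof applies to the two seeds. Finally, $s-2K\ge r'$ when $\ell_M$ is large. ∎

## 4. Counting branches

### The upper bound

**Lemma 4.1.** Let $M,\ell,r,r'$ be as in Proposition 3.3, and let $\mathcal P\subset U_r$ be $\mathcal F_r$-measurable. Fix $k$ subsets ("cells") of the unit sphere of diameter at most $\ell/(2r)$. Let $\mathcal P^{\rm out}$ consist of the $x\in\mathcal P$ with $\hat x$ in no cell. Then
$$E|Z_{r'}(\mathcal P)|\le E|\mathcal P|-c_Mh(\ell)\big(E|\mathcal P|-E|\mathcal P^{\rm out}|-k-C_qr^m\ell^{-q}\big).$$

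*Proof.* Discard the points with $P(V_r(x)>\ell/8\mid\mathcal F_r)>1/4$. By (2.3), their expected number is at most $C_qr^m\ell^{-q}$. Each remaining point has $|x|-r\le\ell/8$.

Form disjoint pairs of the remaining points within cells, in an $\mathcal F_r$-measurable way, leaving at most one point per cell unpaired. Each pair satisfies the hypothesis of Proposition 3.3. Each pair that merges lowers the count by one. ∎

Let $\mathcal P_r^R=\{Z_r(x):x\in N,\ |x|\ge R\}$. Let $\mu(t)$ be $t^{-1/2}$, $t^{-1}\log t$ or $t^{-1}$ according as $m=1$, $m=2$ or $m\ge3$. Thus $g(r)=r^m\mu(r)$.

**Proposition 4.2.** For $2\le t\le r$, we have $E|\mathcal P_r^{r+t}|\le Cr^m\mu(t)$. In particular, $E\chi_r\le Cg(r)$.

*Proof.* Follow $e=E|\mathcal P_s^{r+t}|$ as $s$ decreases from $r+t$ to $r$. It starts below $Cr^m$ and never increases. For $\ell_1\le\ell\le\sqrt r$, one use of Lemma 4.1, with cells covering the sphere, lowers $s$ by at most $C_0\ell^2$. It replaces $e$ by at most
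$$e-ch(\ell)\big(e-C_2(r/\ell)^m\big).$$
So $C/h(\ell)$ uses improve the bound $e\le2C_2(2r/\ell)^m$ to $e\le2C_2(r/\ell)^m$.

Enlarge $C_2$ so that the bound holds initially at scale $\ell_1$, and double the scale repeatedly. Reaching scale $\ell$ lowers $s$ by at most $C\ell^2/h(\ell)$ in total. The largest scale for which this is at most $t$ has $\ell^{-m}\le C\mu(t)$.

The edge by which a path enters $B_r$ is determined by its point $Z_r$. Hence $\chi_r\le|\mathcal P_r^{2r}|$. ∎

### The lower bound

**Proposition 4.3.** If $d\ge3$, then $E\chi_r\ge cg(r)$.

*Proof.* Let $u,v$ be independent uniform unit vectors, independent of $N$. Finitely many edges enter $B_r$, and those on no branch carry finite subtrees. So, given $N$, the point $X_r(Ru)$ takes at most $\chi_r$ values once $R$ is large. The inequalities of Cauchy–Schwarz, Fatou and Jensen give
$$\frac1{E\chi_r}\le E\frac1{\chi_r}\le\liminf_{R\to\infty}P\big(X_r(Ru)=X_r(Rv)\big).$$

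By Lemma 3.1 and (3.1), it suffices to prove, for independent environments and $s\geq r$, that
$$P\big(z_j\le2W_j\text{ for some }j\text{ with }s\le r_j<2s\big)\le C/g(s),\tag{4.1}$$
and to sum over $s=2^kr$. Given the sequence of levels, $u_j$ and $v_j$ are independent and uniform, by rotation invariance. So each of the $O(s)$ possible levels contributes at most
$$Cs^{-m}\int_0^\infty z^{m-1}\min(1,z^{-m-1})\,dz\le Cs^{-m}.$$
This proves (4.1) for $m\ge3$.

Let $m=2$ and $y_j=s\varphi_j$. W.o.p., all steps with $s\le r_j<2s$ have $W_j\le s^{1/8}$. The event in (4.1) then requires $y_j$ to reach $[0,s^{1/4}]$ within this block, with all earlier steps of the block tame.

Let $\kappa$ be smooth and nonincreasing, equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. Put $\psi(y)=\int_y^\infty\kappa(w/\sqrt s)\,dw/w$. By Lemma 3.2, while $y_j>s^{1/4}$, the drift of $\psi(y_j)$, killed at steps that are not tame, is at most
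$$C(s^{-1}+y_j^{-3})1\{y_j\le4\sqrt s\}.$$
Given the levels, $y_j$ has density at most $Cy/s^2$. So the expected sum of these drifts is at most $C/s$, and so is the expected value of $\psi$ at the first step of the block. Since $\psi(s^{1/4})\ge\frac14\log s$, optional stopping gives (4.1). ∎

### Concentration

**Lemma 4.4.** If $E\chi_r\ge cr^{m/2}$, then $P(|\chi_r/E\chi_r-1|>\delta)\le C_\delta r^{-1/10}$ for each $\delta>0$.

*Proof.* Take $\varepsilon$ small in Lemma 2.4. Partition the sphere into *large cells* of diameter comparable to $r^{2\varepsilon-1/2}$, each containing a cap of comparable radius. To each cell attach the cone over its $r^{2\varepsilon-1/2}$-neighbourhood. Each cone meets a bounded number of others.

Let $Y_i$ count the edges $[x,A(x)]$ entering $B_r$, with $\hat x$ in cell $i$, for which $x$ has an infinite line of descendants whose balls, including that of $x$, all lie in cone $i$. Then $Y_i$ depends only on $N$ in that cone. We have $\sum Y_i\le\chi_r$, with equality on $\Omega_r$.

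We claim that w.o.p. every $Y_i$ is at most $L:=r^{m/2-1/10}$. Repeat the construction with *small cells* at scale $r^{2\varepsilon-3/4}$, asking only for a line of descendants that leaves $B_{r+\sqrt r}$. On $\Omega_r$, $Y_i$ is at most a sum of $Cr^{m/4}$ of these new counts. By Proposition 4.2 and rotation invariance, this sum has mean at most $Cr^{m/2-1/4+2m\varepsilon}$.

W.o.p. each new count is at most $r^{m/4+C\varepsilon}$, by Lemma 2.4(a) and a Poisson tail bound. Truncate the counts at this value and split them into a bounded number of classes of independent variables. By Hoeffding's inequality, w.o.p. the sum exceeds its mean by at most $r^{3m/8+C\varepsilon}$. Since $3m/8\le m/2-1/8$, the claim follows.

Thus $\tilde\chi=\sum(Y_i\wedge L)$ equals $\chi_r$ w.o.p., and $E\tilde\chi=E\chi_r+o(1)$. Bounded dependence gives
$$\operatorname{Var}\tilde\chi\le C\sum_iE(Y_i\wedge L)^2\le CL\,E\chi_r.$$
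Chebyshev's inequality concludes. ∎

The function $r\mapsto\chi_r$ is nondecreasing, and $g(r)\ge r^{m/2}$ for large $r$. So Lemma 4.4 and Borel–Cantelli along $r=(1+\delta)^k$ turn the estimates on $E\chi_r$ into almost sure ones. This proves Theorem 2 for $d\ge3$. For $d=2$ it reduces Theorem 2 to
$$E\chi_r/\sqrt r\to2\sqrt\pi/\sigma,\tag{4.2}$$
which is proved in Section 6.

## 5. Proof of Theorem 3

### Dimension at least four

For independent paths, put $Y_j=r_j^{-3/8}\varphi_j^{-1/2}=r_j^{1/8}z_j^{-1/2}$. Then $Y_j\le1$ means $z_j\ge r_j^{1/4}$. As $m\ge3$, we have $\Delta\varphi^{-1/2}\le-\frac14\varphi^{-5/2}$. On a tame step, $r_{j+1}^{-3/8}\le r_j^{-3/8}(1+CW_j/r_j)$. So for $Y_j\le1$ and large $r_j$, Lemma 3.2 gives
$$E[Y_{j+1}1_{\rm tame}\mid\mathcal G_j]\le Y_j\big(1-cz_j^{-2}+Cr_j^{-1}\big)\le Y_j+Cr_j^{-9/8}.$$
The last inequality holds because the bracket exceeds 1 only if $z_j^2\ge cr_j$, and then $Y_j\le Cr_j^{-1/8}$.

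By optional stopping, with probability at least $1-Y_0-Cr^{-1/8}$, every step with $r_j>r$ is tame and has $Y_j\le1$. Now use (3.1) and Lemma 3.1. If $|v-v'|\ge R^{-1/2}$ and $R>r$, we obtain, in a single environment,
$$P\big(X_r(Rv)=X_r(Rv')\big)\le Cr^{-1/8}.$$

Fix $k$. For each large integer $R$, choose $k$ directions that are $R^{-1/2}$-separated and tend to $u$ as $R\to\infty$. With probability at least $1-Ck^2r^{-1/8}$, the corresponding $k$ points $X_r$ are distinct for infinitely many $R$. Subsequential limits of these paths are $k$ distinct branches with direction $u$. Let $r\to\infty$, and then $k\to\infty$. ∎

### Dimension three

Let $\mathcal P_r=\{Z_r(\gamma):\gamma\text{ is a branch with direction }u\}$ and $\nu(r)=E|\mathcal P_r|$. The set $\mathcal P_r$ is $\mathcal F_r$-measurable, and $\mathcal P_s=Z_s(\mathcal P_r)$ for $s\le r$. So $\nu$ is nondecreasing and at least 1. It suffices to prove $\nu\equiv1$. Suppose instead that $(1-4\delta)\nu(r)\ge1$ for some $\delta\in(0,1/8)$ and all large $r$.

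*Slow growth.* On $\Omega_r$, the set $\mathcal P_r$ is contained in $\{x\in\mathcal P_r^{2r}:|\hat x-u|\le2r^{\varepsilon-1/2}\}$. Proposition 4.2 and rotation invariance give $\nu(r)\le Cr^{2\varepsilon}\log r$. Hence
$$\nu(r)=r^{o(1)}.\tag{5.1}$$

*Confinement.* Suppose $x\in\mathcal P_s$ has $|\hat x-u|>K/\sqrt s$. Choose a branch $\gamma$ with direction $u$ and $Z_s(\gamma)=x$. Since $\sum_{k\geq0}2^{-k/4}<7$, there is $k\geq0$ such that $x'=Z_{2^{k+1}s}(\gamma)$ satisfies
$$D_{2^ks}(x')>K2^{-k/4}/(7\sqrt s).$$
The point $x'$ determines $x$. So (2.3), and (2.4) with $q=4$, give
$$E\#\{x\in\mathcal P_s:|\hat x-u|>K/\sqrt s\}\le CK^{-4}\sum_{k\ge0}2^{-k}\nu(2^{k+1}s)+o(1).\tag{5.2}$$

Put $\Lambda=1+16C_0K^2$, and choose $\beta\in(0,1/2]$ with $\Lambda^\beta\le2$. Call $r$ *regular* if $\nu(s)\le2\nu(r)(s/r)^\beta$ for all $s\ge r$. For regular $r$ and $s\in[r,\Lambda r]$, the right side of (5.2) is at most $CK^{-4}\nu(r)+o(1)$, with $C$ independent of $K$. Fix $K$ so that this is at most $\delta\nu(r)$ for large $r$.

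*Loss at a regular scale.* Let $r$ be large and regular. Apply Lemma 4.1 at a level $s\in[r,\Lambda r]$, with $r^{1/3}\le\ell\le C\sqrt s$, and with at most $(1-4\delta)\nu(r)$ cells covering $\{v:|v-u|\le K/\sqrt s\}$. The bracket in that lemma is at least $2\delta\nu(r)$. So $\nu$ decreases by at least $c\nu(r)/\log r$. We use this in two ways.

- Take $s=\Lambda r$, one cell, and $\ell=4K\sqrt s$. This leads exactly to level $r$.
- If $\nu(r)\ge2$, take at most $\nu(r)/2$ cells of diameter $\alpha=C(r\nu(r))^{-1/2}$, and $\ell=2s\alpha$. This is allowed by (5.1). Each use increases $1/s$ by $C/(r\nu(r))$, so $\lfloor c\nu(r)\rfloor$ successive uses fit between $\Lambda r$ and $r$.

Use the first when $\nu(r)$ is bounded and the second otherwise. We get $\nu(\Lambda r)-\nu(r)\ge c\nu(r)^2/\log r$. Regularity gives $\nu(\Lambda r)\le4\nu(r)$, so
$$\frac1{\nu(r)}-\frac1{\nu(\Lambda r)}\ge\frac c{\log r}.\tag{5.3}$$

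*Most scales are regular.* Put $b=\beta\log\Lambda$, $a_j=\log\nu(\Lambda^j)-bj$ and $a_j^*=\max_{i\ge j}a_i$. By (5.1), $a_j^*/j\to-b$. The sequence $a_j^*$ decreases only at indices with $a_j=a_j^*$, and then by at most $b$. So these indices have density one. For each of them, $\Lambda^j$ is regular.

Sum (5.3) over these indices. The right sides have infinite sum, whereas the left sides have sum at most 1. This is a contradiction. ∎

## 6. The planar scaling limit

Let $d=2$. We use the following standard facts [FINR, SSS].

- $\mathcal W^+$ is the closure of the coalescing Brownian paths started from rational points with $t>0$. None of its paths comes in from spatial infinity.
- Each deterministic point starts a unique path, and $\mathcal W^0$ is the closure of the paths from rational points at time 0.
- The positions of $\mathcal W^0$ at time 1 form a stationary set of intensity $1/\sqrt\pi$. By duality, this set avoids any given compact interval with positive probability.

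By Lemma 2.4, w.o.p. no path turns through more than an angle $o(1)$ before a fixed rescaled time $T$. So winding around the origin plays no role. Also, for $t\le T$, the rescaled position of $Z_{n/t}$ differs by $o(1)$ from the value of the path at time $t$.

### The constant σ

Under $P_{r,u}$, let $\Theta$ be the signed angle from $u_0$ to $u_1$. In coordinates centred at $ru$, the balls $B_{r-a}$ converge to half-planes as $r\to\infty$, and comparisons of norms become comparisons of heights.

Almost surely there are no ties in the limiting configuration. So any fixed number of edges of the path, and the regenerations along them, eventually agree with those of the DSF. The number of edges in step 0 is tight by (2.2). Hence $(r\Theta,r_0-r_1)$ converges in law to a pair $(\xi,H)$, and all moments converge by (2.2). Set
$$\sigma^2=E\xi^2/EH\in(0,\infty).$$

**Lemma 6.1.** If $n/r\to t_0>0$, the rescaled path under $P_{r,u}$, centred at its starting position, converges to standard Brownian motion started at time $t_0$.

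*Proof.* Up to a fixed time there are $O(n)$ steps. By reflection symmetry, the sums of the rescaled signed angles form a martingale. Its increments have conditional fourth moments $O(n^{-2})$ and conditional variances $nr_j^{-2}(EH+o(1))$.

The variables $n(r_j-r_{j+1})/r_j^2$ have conditional means of that same form, and conditional variances $O(n^{-2})$. Their partial sums are $n/r_j-n/r_0+o(1)$ in probability. So the predictable quadratic variation converges to the elapsed time, and the martingale functional central limit theorem applies. Motion within steps is negligible by (2.2). ∎

### Finitely many paths

**Lemma 6.2.** For $\delta,\eta>0$ there is $\varepsilon>0$ with the following property. For each fixed $t\ge\delta$, w.o.p. all $x,x'\in U_{n/t}$ with $|\hat x-\hat x'|\le\varepsilon/\sqrt n$ satisfy
$$P\big(Z_{n/(t+\delta)}(x)\ne Z_{n/(t+\delta)}(x')\mid\mathcal F_{n/t}\big)\le\eta.$$

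*Proof.* Fix $k$ and $L\geq2$. For $i\le k$, put
$$\alpha_i=2\varepsilon L^i/\sqrt n,\qquad\rho_0=n/t,\qquad1/\rho_{i+1}=1/\rho_i+C_0\alpha_i^2.$$
If $\varepsilon$ is small in terms of $k,L,\delta$, then $\rho_k\ge n/(t+\delta)$ and $\rho_i\alpha_i\le\sqrt{\rho_i}$.

Let $\mathcal E$ be the event that $V_{\rho_i}\le n^{1/4}$ on $U_{\rho_i}$ for all $i\le k$. Let $\mathcal E'$ be the event that, in addition, $P(\mathcal E\mid\mathcal F_{\rho_i})\ge1/2$ for all $i\le k$. By (2.3) and Markov's inequality, w.o.p. $P(\mathcal E'\mid\mathcal F_{\rho_0})\ge1-1/n$.

Call the pair *close at stage $i$* if the directions of its two points $Z_{\rho_i}$ differ by at most $\alpha_i/2$. It is close at stage 0. If it is close at stage $i$ and $P(\mathcal E\mid\mathcal F_{\rho_i})\ge1/2$, Proposition 3.3 applies with $\ell=\rho_i\alpha_i$ and $M=1$. The pair then merges by level $\rho_{i+1}$ with conditional probability at least $c$.

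By (2.4), the probability that $\mathcal E$ holds and a close pair is not close at the next stage is at most $C/L^2$. So the probability of not merging is at most $(1-c)^k+Ck/L^2+1/n$. Choose $k$, then $L$, then $\varepsilon$. ∎

For $t>0$, the *skeleton path* from $(y,t)$ is the rescaled path of the point of $N\setminus B_{n/t}$ nearest to $(n/t)e^{i\sigma y/\sqrt n}$. We take the argument nearest to $\sigma y/\sqrt n$. This path belongs to $\Gamma_n$, and its starting point tends to $(y,t)$. Below, $y$ may also be a convergent sequence.

**Lemma 6.3.** Any finite family of skeleton paths converges to coalescing Brownian motions. Let two of them start from vertices $x,x'$ and have limiting meeting time $\tau$. For $t$ larger than both starting times,
$$\limsup_nP\big(Z_{n/t}(x)\ne Z_{n/t}(x')\big)\le P(\tau\ge t).$$

*Proof.* The past of the paths at time $t$ is $\mathcal F_{n/t}$-measurable up to $o(1)$. Apply Lemma 6.1 to each path at its first regeneration below level $n/t$. It follows that the family is tight and that, in any subsequential limit, each path is a Brownian motion in the joint filtration.

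Consider two of the paths. Apply Lemma 3.1 to their lenses up to $X_{n/t}$, together with the balls used to find their starting vertices. If the rescaled paths stay a fixed positive distance apart until time $t$, these sets are disjoint except on an event of probability $o(1)$, in one environment or in two. So until they meet, the limiting paths have the law of independent Brownian motions.

Next fix a time horizon $T$ and small $\delta,\eta$. Take $\varepsilon$ from Lemma 6.2, and a finite grid of times. The first grid time $t$ at which the two directions $\hat Z_{n/t}$ are within $\varepsilon/\sqrt n$ is a stopping time. Except with probability $\eta+o(1)$, if it occurs, the paths merge within time $\delta$ of it.

Use a coupling in which the paths converge almost surely. If the grid is fine enough, then on $\{\tau\le T\}$ this stopping time occurs before $\tau+\delta$, except with probability $\eta+o(1)$. Letting $\delta,\eta\to0$ proves the displayed bound and shows that the limiting paths agree after $\tau$.

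Each pair therefore has covariation $(t-\tau)_+$. Together with the joint martingale property, this characterizes coalescing Brownian motions, by Lévy's theorem. ∎

### Tightness

It suffices to show, for all $L,T,\eta>0$, that
$$\lim_{\delta\to0}\limsup_nP\Big(\exists\,\pi\in\Gamma_n,\ s\le T:\ |\pi(s)|\le L,\ \sup_{[s,s+\delta]}|\pi-\pi(s)|>\eta\Big)=0.\tag{6.1}$$
This is equicontinuity in the compactified path space [FINR, Appendix B]. For fixed $n$, compactness of $\Gamma_n$ follows from Lemma 2.4.

Choose $k_1$ with $2^{-k_1}\asymp n^{-1/2}$, and let $k_0\le k\le k_1$. For $t\in2^{-k}\mathbb Z\cap(0,T+1]$, put $r=n/t$ and $R=\min(2r,\,n/(t-2^{-k}))$. Then $R-r\ge r^22^{-k}/n$, so Proposition 4.2 gives $E|\mathcal P_r^R|\le C\sqrt{n2^k}$.

Call $x\in\mathcal P_r^R$ *fast* if
$$D_{n/(t+3\cdot2^{-k})}(x)>2^{-k/4}/\sqrt n.$$
Use (2.3), (2.4) with $q=8$, and rotation invariance. The expected number of fast points with rescaled position in $[-L-1,L+1]$ is at most $C2^{k/2}2^{-2k}+O(n^{-10})$. Summing over $t$ and $k$, there are no such points except with probability $C2^{-k_0/2}+o(1)$.

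Suppose there are none and that $\Omega_{n/(T+2)}$ holds. Take $\pi$ and $s\le T$ with $|\pi(s)|\le L$, and put $t_k=(\lceil2^ks\rceil+1)2^{-k}$. Then
$$t_k\ge s+2^{-k},\qquad 0\le t_{k-1}-t_k\le3\cdot2^{-k}.$$
Since $n/t_{k_1}\le Cn^{3/2}$, Lemma 2.4 shows that $\pi$ moves by $O(n^{3/20-1/4})=o(1)$ on $[s,t_{k_1}]$.

At time $t_k$, its point $Z_{n/t_k}$ belongs to the corresponding set $\mathcal P_r^R$. By downward induction on $k$, this point lies in the window and so is not fast. Thus $\pi$ moves by at most $C2^{-k/4}$ on $[t_k,t_{k-1}]$. Its total motion on $[s,s+2^{-k_0}]$ is at most $C2^{-k_0/4}+o(1)$. This proves (6.1).

### Proof of Theorem 1

Take a subsequential limit $(\mathcal X,\mathcal X^\infty)$ of $(\Gamma_n,\Gamma_n^\infty)$, jointly with all skeleton paths from rational points. By Lemma 6.3, the closure of the limiting skeleton is a copy of $\mathcal W^+$. It is contained in $\mathcal X$.

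Fix rationals $0<t_0<t$, $0<\delta\le t$ and $L$. By Proposition 4.2 and rotation invariance, $\mathcal P_{n/t}^{n/t_0}$ has a bounded expected number of points with rescaled position in $[-L,L]$. Take a fine finite set of skeleton paths starting at time $t$. By Lemma 6.2, with probability arbitrarily close to 1, each of those points merges by time $t+\delta$ with a skeleton path starting within distance $\delta$ of it.

So almost surely, every $\pi\in\mathcal X$ that starts before $t$ and is finite at $t$ agrees after $t+\delta$ with a skeleton path started at time $t$ within $\delta$ of $\pi(t)$.

Let $s$ be the infimum of the times at which $\pi$ is finite. Let $t\downarrow s$ and $\delta\downarrow0$. By equicontinuity of the compact set $\mathcal X$, the restriction of $\pi$ to $[s,\infty)$ belongs to $\mathcal W^+$. No path of $\mathcal W^+$ comes in from infinity, so $s$ is the starting time of $\pi$. The paths that are never finite also belong to $\mathcal W^+$. Hence $\mathcal X=\mathcal W^+$.

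It follows that $\mathcal X^\infty\subset\mathcal W^0$. Every direction has a branch, so $\mathcal X^\infty$ contains a path from every point $(y,0)$. Being closed, it equals $\mathcal W^0$. ∎

### Proof of (4.2)

Count the values in $(0,1)$ taken at time 1 by the paths of $\Gamma_n^\infty$. By rotation invariance, the mean of this count is at most $\sigma E\chi_n/(2\pi\sqrt n)$. The count is lower semicontinuous in the set of paths. Theorem 1 and Fatou's lemma give $\liminf E\chi_n/\sqrt n\ge2\sqrt\pi/\sigma$.

For the upper bound, fix $t\in(0,1/2)$ and $\eta>0$, and let $\mathcal P=\mathcal P_{n/t}^{2n/t}$. Then $\chi_n\le|Z_n(\mathcal P)|$ and $E|\mathcal P|\le C_t\sqrt n$. At time $t$, start $J=\lceil2\pi\sqrt n/(\sigma\varepsilon)\rceil$ skeleton paths, equally spaced around the circle.

For small $\varepsilon$, Lemma 6.2 bounds the expected number of points of $\mathcal P$ that have not merged with a skeleton path by level $n$ by $\eta C_t\sqrt n+o(1)$. The number of distinct values of $Z_n$ on the skeleton is at most one plus the number of neighbouring pairs that have not merged. By Lemma 6.3 and the reflection principle, each pair contributes at most $\varepsilon/\sqrt{\pi(1-t)}+o(1)$. Hence
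$$\limsup_n\frac{E\chi_n}{\sqrt n}\le\frac{2\sqrt\pi}{\sigma\sqrt{1-t}}+C_t\eta.$$
Let $\eta\to0$, and then $t\to0$. This proves (4.2) and completes the proof of Theorem 2. ∎

## 7. Proof of Theorem 4

We use the fact that edges of the planar RST meet only at common endpoints [BCT, Appendix]. For a vertex $x\ne0$, let $\mathcal T(x)$ be the set of directions of the branches through $x$.

Suppose three branches have the same direction $u$. Outside some ball they are disjoint, and one lies between the other two. Take a distant vertex $x$ on the middle one. Every branch through $x$ is trapped between the outer two, so $\mathcal T(x)=\{u\}$. It therefore suffices to prove the following.

**Proposition 7.1.** Almost surely, no set $\mathcal T(x)$ is a single point.

*Proof.* Let $x$ be the $k$-th nearest Poisson point to the origin, and let $\mathcal A=\{|\mathcal T(x)|\ne1\}$. Let $\mathcal I_r=\sigma(N\cap B_r)$, which is independent of $\mathcal F_r$. We show that for large $r$, on $\{|x|<r/2\}$,
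$$P(\mathcal A\mid\mathcal I_r)\ge c-P(\Omega_{r/2}^c\mid\mathcal I_r).\tag{7.1}$$
The last term tends to zero in probability, and the left side tends to $1_{\mathcal A}$ by martingale convergence. So (7.1) implies $P(\mathcal A)=1$.

Let $\mathcal D$ be the set of descendants $y$ of $x$ with $r-2\log^2r\le|y|<r$. It is $\mathcal I_r$-measurable. On $\Omega_{r/2}$, every branch through $x$ visits $\mathcal D$, so we may assume $\mathcal D\ne\emptyset$. Fix an argument for $x$ and extend it along the tree to its descendants. Let $a\le b$ be the extreme arguments on $\mathcal D$, attained at $y_a$ and $y_b$. Let $K$ be a large constant.

*Case 1: $b-a\le K/\sqrt r$.* Consider the event that no branch has $\hat Z_r$ within $2K/\sqrt r$ of $e^{ia}$. For given $a$ it is $\mathcal F_r$-measurable. By Theorem 1 and rotation invariance, its probability is at least $c(K)>0$. On this event and $\Omega_{r/2}$, we have $\mathcal T(x)=\emptyset$.

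*Case 2: $b-a>K/\sqrt r$.* Put $\theta=(a+b)/2$. Consider the event that each of the two directions $e^{i(\theta\pm r^{-1/2})}$ has a branch with $\hat Z_r$ within $K/(4\sqrt r)$ of $e^{i\theta}$. For given $\theta$ it is $\mathcal F_r$-measurable. By Theorem 1, its probability is at least $1/2$ if $K$ is large. We claim that on this event and $\Omega_{r/2}$, both branches pass through $x$.

Let $w$ be the first vertex of one of these branches in $B_{r-3\log^2r}$, travelling inwards. Work in the universal cover of the punctured plane, and lift $w$ near $\theta$. By Lemma 2.4(a), the polygonal paths from $y_a$ and $y_b$ last visit the circle of radius $|w|$ at arguments $a+o(r^{-1/2})$ and $b+o(r^{-1/2})$. The point $w$ lies strictly between these two visits.

After these visits, the two paths stay at radius less than $|w|$ and merge at or before $x$. Together with the arc through $w$, they bound a Jordan domain. The path from $w$ enters this domain immediately, never returns to radius $|w|$, and must leave the domain to reach the origin. So it meets one of the two paths, necessarily at a vertex, and passes through $x$.

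Thus $|\mathcal T(x)|\ge2$ in Case 2, and (7.1) follows. ∎

Theorem 4 fails in every higher dimension. The sets $\mathcal T(x)$, over the edges counted by $\chi_r$, form a finite closed cover of the sphere whose mesh tends to zero. By Lebesgue's covering theorem, some direction has at least $d$ branches.
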